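\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Concentration for individual eigenvalues:\\ sums of independent positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a sum of independent positive semidefinite matrices, each of trace at most $R$. We prove that the square root of every eigenvalue of $X$ is sub-Gaussian with variance factor $O(R)$. The bound does not depend on the index of the eigenvalue, the dimension, the number of summands or any spectral gap. It applies to kernel Gram matrices and to Laplacians of random graphs with independent edges. It also shows that every singular value of a random matrix with independent rows has variance at most a constant times the expected largest squared row norm.

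The proof rests on a logarithmic Sobolev inequality for smoothed eigenvalue counts, whose energy term is the number of eigenvalues in a window. The tail bounds extend to sums over Poisson processes of infinite intensity.
\end{abstract}

\section{Introduction}

Sums of independent positive semidefinite matrices occur throughout probability and statistics. If $\Gamma$ is a random matrix with independent rows, then $\Gamma^*\Gamma$ is such a sum, and its eigenvalues are the squared singular values of $\Gamma$. Empirical covariance operators are of this form. Their non-zero eigenvalues are those of the Gram matrices used in kernel principal component analysis. The Laplacian of a random graph with independent edges is a further example, with one summand for each edge.

\smallskip
Suppose that there are $n$ summands, each of trace at most $R$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the sum. How much can a single $\lambda_k$ fluctuate? In dimension one the variance is at most $R\,\E\lambda_1$. The same holds for the largest eigenvalue in any dimension, because $\lambda_1$ is a supremum of sums of non-negative terms and hence self-bounding \cite{BLM}. The other eigenvalues are in general neither convex nor concave functions of the summands, and this argument does not apply to them.

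\smallskip
Shawe-Taylor, Williams, Cristianini and Kandola \cite{SWCK} used the bounded differences inequality to prove, for Gram matrices, that
\[
\P(|\lambda_k-\E\lambda_k|\ge r)\le 2\exp\left(-\frac{2r^2}{nR^2}\right).
\]
This holds for all $k$, but does not improve when $\lambda_k$ is small. Localized bounds for partial sums of eigenvalues were obtained by Blanchard, Bousquet and Zwald \cite{BBZ}. Writing $\lambda_k$ as a difference of two self-bounding partial sums gives a variance bound of order $R\,\E(\lambda_1+\dots+\lambda_k)$. Estimates that scale with the individual eigenvalue are due to Braun \cite{Braun}, Gittens and Tropp \cite{GT}, Jirak and Wahl \cite{JW} and Barzilai and Shamir \cite{BS}. They compare $\lambda_k$ with the spectrum of the mean, and involve dimensional factors, additive error terms, or assumptions on the spectrum or the distribution. For random graphs, Oliveira \cite{Oli} and Chung and Radcliffe \cite{CR} control all eigenvalues through the operator norm of the deviation, at the price of a logarithm of the number of vertices. To our knowledge it has remained open whether the one-dimensional order of fluctuation holds for every eigenvalue with no further assumption. (For symmetric matrices with independent entries, the dependence on the index was studied by Alon, Krivelevich and Vu \cite{AKV} and by Meckes \cite{Meckes}. That is a different model, and we do not treat it.)

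\medskip
We answer this question affirmatively, up to an absolute constant and an additive term of order $R^2$ in the variance. The following statement collects the main special cases.

\begin{thm}\label{thm:intro}
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of one of the following:
\begin{enumerate}[(i)]
\item the matrix $\Gamma^*\Gamma$, where $\Gamma$ has independent rows $\xi_1,\dots,\xi_n$ with $|\xi_i|^2\le R$;
\item the Gram matrix $(\kappa(x_i,x_j))_{i,j\le n}$, where $x_1,\dots,x_n$ are independent and $\kappa$ is a measurable positive definite kernel with separable feature space and $\kappa(x,x)\le R$;
\item the Laplacian of a finite random graph with independent edges and arbitrary edge probabilities, with $R=2$.
\end{enumerate}
Then for every $k$ and every $r\ge0$,
\[
\P\Big(\big|\sqrt{\lambda_k}-\E\sqrt{\lambda_k}\big|\ge r\Big)\le 2\exp\left(-\frac{r^2}{12000\,R}\right)
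\qquad\text{and}\qquad
\Var\lambda_k\le CR\,(\E\lambda_k+R),
\]
where $C$ is an absolute constant. Moreover, if the rows in (i) are independent but not necessarily bounded, then every singular value $s_k$ of $\Gamma$ satisfies
\[
\Var s_k\le 4200\ \E\max_{i\le n}|\xi_i|^2 .
\]
\end{thm}

Thus $\lambda_k/\E\lambda_k$ is close to $1$ with high probability as soon as $\E\lambda_k$ is large compared with $R$. Since $\E\lambda_k\le nR/k$ in (i) and (ii), the variance bound improves on the order $nR^2$ by a factor of order at least $k$. In (iii) it applies in particular to the algebraic connectivity, whose variance is bounded in terms of its own mean, however large the degrees are. We have not tried to optimize the numerical constants.

\smallskip
The proof follows the entropy method \cite{BLM}. We apply it to a smoothed count of the eigenvalues above a window $I$. We first show that replacing one summand changes this count by at most a multiple of the overlap of that summand with the spectral subspace of $I$, taken before and after the replacement. The overlaps of the summands that are present add up to at most $\max I$ times the number of eigenvalues in $I$, which is a self-bounding estimate. The remaining overlaps admit no such bound. We absorb them into the increments of a matrix-valued martingale, whose total squared size is again at most the number of eigenvalues in $I$. Finally we let the window slide, as in the Hamilton--Jacobi argument of Bobkov, Gentil and Ledoux \cite{BGL}. The motion of the window cancels the energy term, so the unknown density of eigenvalues drops out.

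\smallskip
Section~\ref{sec:framework} fixes the setting. Section~\ref{sec:results} states the general inequalities, discusses their optimality, and gives the extension to unbounded summands and a strong law. All proofs are in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:framework}

Let $H$ be a separable real or complex Hilbert space, and let $\mathcal S_+$ be the cone of positive semidefinite trace class operators on $H$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, so that $\|Z\|\le\|Z\|_\HS\le\Tr Z$ on $\mathcal S_+$. Fix $R>0$ and a deterministic $A\in\mathcal S_+$ of arbitrary size. We consider two models.
\begin{itemize}
\item[\textbf{(I)}] $X=A+Z_1+\dots+Z_n$, where the $Z_i$ are independent random elements of $\mathcal S_+$ with $\Tr Z_i\le R$.
\item[\textbf{(P)}] $X=A+\sum_{x\in\eta}Z(x)$, where $\eta$ is a Poisson process with $\sigma$-finite intensity measure $\mu$ on a measurable space $\mathbb X$, and $Z:\mathbb X\to\mathcal S_+$ is measurable with $\Tr Z\le R$ and $\int\Tr Z\,d\mu<\infty$.
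\end{itemize}
The total mass of $\mu$ may be infinite. In both models $\E\Tr X<\infty$.

The examples in Theorem~\ref{thm:intro} belong to model (I) with $A=0$. In (i), take $Z_i=\xi_i^*\xi_i$. In (ii), let $Z_i$ be the rank-one operator $\phi(x_i)\otimes\phi(x_i)$, where $\phi$ is the feature map; the sum has the same non-zero eigenvalues as the Gram matrix. In (iii), the summand of a pair $\{v,w\}$ is $(e_v-e_w)(e_v-e_w)^*$ if the edge is present and $0$ otherwise.

\medskip
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $X$, with $\lambda_k=0$ for $k>\dim H$. Put $s_k=\sqrt{\lambda_k}$ and
\[
N(t)=\#\{k:\lambda_k>t\},\qquad t\ge0.
\]
The function $t\mapsto\E N(t)$ is non-increasing and right-continuous, and $\E N(t)\le\E\Tr X/t$. Our tail bounds are centered at the quantiles
\[
\gamma_k=\inf\{t\ge0:\E N(t)\le k-\tfrac12\},
\]
which satisfy
\begin{equation}\label{eq:quantile}
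\E N(\gamma_k)\le k-\tfrac12\qquad\text{and}\qquad \E N(t)>k-\tfrac12\quad\text{for }0\le t<\gamma_k .
\end{equation}

Suppose now that $\dim H<\infty$. For a self-adjoint $Y$ and an interval $I=[a,b]$, let $\Pi_I(Y)$ be the spectral projection of $Y$ associated with $I$, and set
\[
N_I(Y)=\Tr\Pi_I(Y),\qquad T_I(Y)=\Tr f_I(Y),\qquad f_I(x)=\min\{(x-a)_+,\,b-a\}.
\]
Thus $N_I$ counts the eigenvalues in $I$, and $T_I/(b-a)$ is a smoothed count of the eigenvalues above $I$. Finally, $\Ent(V)=\E(V\log V)-\E V\log\E V$ denotes the entropy of a positive random variable $V$.

\section{Main results}\label{sec:results}

\subsection{Concentration inequalities}

Our basic tool is the following logarithmic Sobolev inequality. Its right-hand side involves only the eigenvalues inside the window, however dense the spectrum is outside.

\begin{thm}\label{thm:entropy}
Consider model (I) with $\dim H<\infty$. Let $I=[a,b]$ with $a\ge0$ and $b-a\ge4R$. Then for $|u|\le1/(200R)$,
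\[
\Ent\big(e^{uT_I(X)}\big)\le 125\,R\,b\,u^2\ \E\big[N_I(X)\,e^{uT_I(X)}\big].
\]
\end{thm}

From it we derive exponential estimates for the counting function. They have the form of infimum convolution inequalities in the sense of Maurey \cite{Maurey}.

\begin{thm}\label{thm:count}
Consider model (I) or (P). Let $a\ge0$ and $b-a\ge8R$, and put
\[
h=\frac{(b-a)^2}{500\,R\,b}.
\]
Then
\[
\E e^{hN(b)}\le e^{h\E N(a)}\qquad\text{and}\qquad \E e^{-hN(a)}\le e^{-h\E N(b)} .
\]
\end{thm}

Markov's inequality turns these into Bernstein-type bounds for each eigenvalue. The exponent grows linearly with the number of eigenvalues that have to move.

\begin{cor}\label{cor:eig}
Consider model (I) or (P). For all integers $k\ge1$, $j\ge0$ and all $r>8R$,
\[
\P(\lambda_{k+j}\ge\gamma_k+r)\le\exp\left(-\frac{(2j+1)\,r^2}{1000\,R\,(\gamma_k+r)}\right).
\]
If in addition $j<k$ and $r\le\gamma_k$, then
\[
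\P(\lambda_{k-j}\le\gamma_k-r)\le\exp\left(-\frac{(2j+1)\,r^2}{1000\,R\,\gamma_k}\right).
\]
\end{cor}

On the scale of square roots both tails are Gaussian.

\begin{cor}\label{cor:sing}
Consider model (I) or (P). For all $k\ge1$ and $r\ge0$,
\begin{align}
\P\big(|s_k-\sqrt{\gamma_k}|\ge r\big)&\le2\exp\left(-\frac{r^2}{1000\,R}\right),\label{eq:sgamma}\\
\P\big(|s_k-\E s_k|\ge r\big)&\le2\exp\left(-\frac{r^2}{12000\,R}\right).\label{eq:smean}
\end{align}
Moreover, $\E(s_k-\sqrt{\gamma_k})^2\le2000\,R$ and $\Var\lambda_k\le CR(\E\lambda_k+R)$ for an absolute constant $C$.
\end{cor}

This contains the part of Theorem~\ref{thm:intro} that concerns bounded summands.

\subsection{Optimality}

The order of the bounds cannot be improved, for any index. Let $S_n$ be a sum of $n$ independent Bernoulli variables with parameter $1/2$. In dimension $k$, take $X=A+RS_n\,e_ke_k^*$, where $A$ is $nR$ times the projection onto $e_k^\perp$. This is an instance of model (I) with $\lambda_k=RS_n$. Hence $\Var\lambda_k=R\,\E\lambda_k/2$, and by the central limit theorem $s_k$ has asymptotically Gaussian fluctuations of variance $R/8$. Particular distributions, such as Gaussian rows in high dimension, can of course have smaller fluctuations.

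\smallskip
The bound on the traces cannot be replaced by a bound on the operator norms, although this is possible for $\lambda_1$. Let $n$ be even, and index the coordinates by the $d=\binom{n}{n/2}$ subsets $w\subset\{1,\dots,n\}$ of size $n/2$. Let $Z_i$ be the diagonal matrix with entries $\beta_i\ind\{i\in w\}$, where the $\beta_i$ are independent Bernoulli variables with parameter $1/2$. Then $\|Z_i\|\le1$, and with $S_n=\sum_i\beta_i$ the smallest eigenvalue of $\sum_iZ_i$ is
\[
\lambda_d=\min_w\sum_{i\in w}\beta_i=(S_n-n/2)_+ .
\]
So $n^{-1/4}s_d$ has a non-degenerate limit law, and $\Var s_d\ge c\sqrt n\ge c\sqrt{\log d}$ for some $c>0$ and all large $n$.

\smallskip
Finally, the variance bound does not follow by applying the Poincar\'e inequality to $\lambda_k$. In model (P), let $\mu$ give mass $\log d$ to each point of $\{1,\dots,d\}$, and let $A=0$ and $Z(x)=e_xe_x^*$. Then $\lambda_d$ is the minimum of $d$ independent Poisson variables of mean $\log d$. With probability $(1-1/d)^{d-1}\ge1/e$ exactly one of them vanishes, and then adding a point at that coordinate raises $\lambda_d$ by one. The Poincar\'e inequality for Poisson functionals therefore gives an upper bound that is no smaller than $(\log d)/e$. On the other hand $\P(\lambda_d=0)\ge1/e$, so \eqref{eq:sgamma} shows that $\gamma_d$ and $\Var\lambda_d$ stay bounded as $d\to\infty$. The matrix martingale in the proof of Theorem~\ref{thm:entropy} is what removes this loss.

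\subsection{Unbounded summands}

For the variance, the almost sure bound $R$ can be replaced by the expected largest trace.

\begin{thm}\label{thm:unbounded}
Let $A\in\mathcal S_+$ be deterministic, and let $Z_1,\dots,Z_n$ be independent random elements of $\mathcal S_+$ with $\E\Tr Z_i<\infty$. Then for $X=A+\sum_iZ_i$ and every $k\ge1$,
\[
\Var s_k\le4200\ \E\max_{i\le n}\Tr Z_i .
\]
\end{thm}

This gives the last assertion of Theorem~\ref{thm:intro}. A direct use of the Efron--Stein inequality would give the sum of the expected traces in place of the expected maximum.

\subsection{Strong laws of large numbers}

The next result applies to Gram matrices of $n$ observations and to Laplacians on $n$ vertices. The distribution may change with $n$, and nothing is assumed about the dependence between different $n$.

\begin{thm}\label{thm:slln}
Let $X_1,X_2,\dots$ be defined on one probability space. Suppose that each $X_n$ follows model (I) or (P), with the same $R$, and has rank at most $n$ almost surely. If $\omega_n\to\infty$, then
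\[
\sup\left\{\left|\frac{\lambda_k(X_n)}{\E\lambda_k(X_n)}-1\right|\ :\ \E\lambda_k(X_n)\ge\omega_n\log n\right\}\longrightarrow0
\qquad\text{almost surely},
\]
where $\sup\emptyset=0$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for the logarithmic Sobolev inequality}

In this subsection $\dim H<\infty$, and we rescale so that $R=1$. We begin with three deterministic lemmas. The first is in the spirit of the Davis--Kahan theorem \cite{DK}. Because the perturbation is positive, the window has to be enlarged on one side only.

\begin{lem}\label{lem:overlap}
Let $Y$ be self-adjoint, let $W\in\mathcal S_+$ with $\|W\|\le1$, and let $a<b$. Then
\begin{enumerate}[(i)]
\item $\Tr\big(W\,\Pi_{[a,b]}(Y+W)\big)\le4\Tr\big(W\,\Pi_{[a-2,b]}(Y)\big)$;
\item $\Tr\big(W\,\Pi_{[a,b]}(Y)\big)\le4\Tr\big(W\,\Pi_{[a,b+2]}(Y+W)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_-,P_0,P_+$ be the spectral projections of $Y$ associated with $(-\infty,a-2)$, $[a-2,b]$ and $(b,\infty)$. Let $w$ be an eigenvector of $Y+W$ with eigenvalue $\lambda\in[a,b]$, so that $Ww=(\lambda-Y)w$. On the range of $P_+$ the operator $\lambda-Y$ is negative, whence
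\[
\langle P_+w,Ww\rangle=\langle P_+w,(\lambda-Y)P_+w\rangle\le0 .
\]
On the range of $P_-$ it is at least $2$, and $P_-w=(\lambda-Y)^{-1}P_-Ww$. Since $W^2\preceq W$, this gives
\[
\langle P_-w,Ww\rangle\le\tfrac12|Ww|^2\le\tfrac12\langle w,Ww\rangle .
\]
Writing $w=P_-w+P_0w+P_+w$, we obtain
\[
\tfrac12|W^{1/2}w|^2\le\langle P_0w,Ww\rangle\le|W^{1/2}P_0w|\,|W^{1/2}w| ,
\]
and so $\langle w,Ww\rangle\le4|W^{1/2}P_0w|^2$. Now sum over an orthonormal basis of the range of $\Pi_{[a,b]}(Y+W)$ consisting of eigenvectors. The right-hand sides add up to at most $4\|W^{1/2}P_0\|_\HS^2=4\Tr(WP_0)$, which proves (i). For (ii), apply (i) to the operator $-(Y+W)$ and the interval $[-b,-a]$.
\end{proof}

\begin{lem}\label{lem:add}
Let $Y$ be self-adjoint, let $z\in\mathcal S_+$ with $\Tr z\le1$, and let $I=[a,b]$. Then
\[
0\le T_I(Y+z)-T_I(Y)\le\min\Big\{1,\ \ 4\Tr\big(z\,\Pi_{[a-2,b]}(Y)\big),\ \ 4\Tr\big(z\,\Pi_{[a,b+2]}(Y+z)\big)\Big\}.
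\]
\end{lem}

\begin{proof}
The function $f_I$ is a uniform limit of $C^1$ functions $f$ with $0\le f'\le\ind_I$. For any $C^1$ function,
\[
\Tr f(Y+z)-\Tr f(Y)=\int_0^1\Tr\big(z\,f'(Y+tz)\big)\,dt ;
\]
this is clear for polynomials and follows in general by approximation. For our functions $f$ the integrand lies between $0$ and $\Tr(z\,\Pi_I(Y+tz))$, so it suffices to bound the latter quantity for $0<t<1$. It is at most $\Tr z\le1$. The second bound follows from Lemma~\ref{lem:overlap}(i) with $W=tz$, after division by $t$. The third follows from Lemma~\ref{lem:overlap}(ii), applied to $Y+tz$ and $W=(1-t)z$, after division by $1-t$.
\end{proof}

We now split the window into halves and enlarge each half inwards. In this way the effect of a replacement is controlled by the original window alone.

\begin{lem}\label{lem:replace}
Let $Y$ be self-adjoint, let $z,z'\in\mathcal S_+$ have trace at most $1$, and let $I=[a,b]$ with $b-a\ge4$. Then $|T_I(Y+z)-T_I(Y+z')|\le1$ and
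\[
T_I(Y+z)-T_I(Y+z')\le4\Tr\big(z\,\Pi_I(Y+z)\big)+4\Tr\big(z\,\Pi_I(Y+z')\big).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:add}, both $T_I(Y+z)$ and $T_I(Y+z')$ lie in $[T_I(Y),T_I(Y)+1]$. This proves the first claim. Let $c$ be the midpoint of $I$, so that $T_I=T_{[a,c]}+T_{[c,b]}$. We use Lemma~\ref{lem:add} both for monotonicity and for the upper bounds:
\begin{align*}
T_{[a,c]}(Y+z)-T_{[a,c]}(Y+z')&\le T_{[a,c]}(Y+z)-T_{[a,c]}(Y)\\
&\le4\Tr\big(z\,\Pi_{[a,c+2]}(Y+z)\big),\\
T_{[c,b]}(Y+z)-T_{[c,b]}(Y+z')&\le T_{[c,b]}(Y+z'+z)-T_{[c,b]}(Y+z')\\
&\le4\Tr\big(z\,\Pi_{[c-2,b]}(Y+z')\big).
\end{align*}
Both $[a,c+2]$ and $[c-2,b]$ are contained in $I$, and adding the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We may assume that $u\ne0$. Write $T=T_I(X)$ and $\Pi=\Pi_I(X)$, and let $\Q$ be the probability measure with density $e^{uT}/\E e^{uT}$ with respect to $\P$. Let $\mathcal F_i=\sigma(Z_1,\dots,Z_i)$ and put
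\[
G_i=\E\big[e^{uT}\mid\mathcal F_i\big],\qquad \Phi_i=\E_\Q[\Pi\mid\mathcal F_i].
\]
Then $(\Phi_i)$ is a matrix-valued $\Q$-martingale with $0\preceq\Phi_i\preceq\mathrm{Id}$ and $\Phi_n=\Pi$, and
\begin{equation}\label{eq:chain}
\frac{\Ent(e^{uT})}{\E e^{uT}}=\E_\Q\log\frac{G_n}{G_0}=\sum_{i=1}^n\E_\Q\log\frac{G_i}{G_{i-1}} .
\end{equation}

\emph{Step 1: changing one summand.} Fix $i$ and the values of $Z_1,\dots,Z_{i-1}$. Regard $T$ and $\Pi$ as functions $T(z,y)$ and $\Pi(z,y)$ of $z=Z_i$ and $y=(Z_{i+1},\dots,Z_n)$. Let $p$ and $\nu$ be the laws of $z$ and $y$ under $\P$, and define
\[
G(z)=\int e^{uT(z,y)}\,\nu(dy),\qquad
\nu_z(dy)=\frac{e^{uT(z,y)}}{G(z)}\,\nu(dy),\qquad
\Phi(z)=\int\Pi(z,y)\,\nu_z(dy).
\]
Thus $G_i=G(Z_i)$ and $\Phi_i=\Phi(Z_i)$. Under $\Q$, the conditional law $q$ of $Z_i$ given $\mathcal F_{i-1}$ has density $g=G/G_{i-1}$ with respect to $p$, and $\Phi_{i-1}=\int\Phi\,dq$. Put
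\[
\ell(z,z')=\log G(z)-\log G(z').
\]
By Lemma~\ref{lem:replace}, $|T(z,y)-T(z',y)|\le1$. Consequently
\begin{equation}\label{eq:compare}
|\ell|\le|u|,\qquad g\ge e^{-|u|},\qquad \nu_z\le e^{2|u|}\nu_{z'}\quad\text{for all }z,z'.
\end{equation}
Jensen's inequality, applied to $G(z)/G(z')$ and to its reciprocal, gives
\[
u\int\big(T(z,y)-T(z',y)\big)\,\nu_{z'}(dy)\le\ell(z,z')\le u\int\big(T(z,y)-T(z',y)\big)\,\nu_z(dy).
\]
Hence $\ell(z,z')/u$ is at most the integral of $T(z,\cdot)-T(z',\cdot)$ against $\nu_z$ if $u>0$, and against $\nu_{z'}$ if $u<0$. We insert the bound of Lemma~\ref{lem:replace}. Its two terms are non-negative, so \eqref{eq:compare} lets us integrate the first against $\nu_z$ and the second against $\nu_{z'}$, at the cost of a factor $e^{2|u|}$. For either sign of $u$ we get
\[
\frac{\ell(z,z')}{u}\le4e^{2|u|}\Big(\Tr\big(z\Phi(z)\big)+\Tr\big(z\Phi(z')\big)\Big).
\]
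Let $\alpha=\Tr(z\Phi(z))\in[0,1]$ and $\beta=\|\Phi(z)-\Phi(z')\|_\HS$. As $\|z\|_\HS\le1$, we have $\Tr(z\Phi(z'))\le\alpha+\beta$. Since $(2\alpha+\beta)^2\le6\alpha^2+3\beta^2\le6\alpha+3\beta^2$, it follows that
\begin{equation}\label{eq:ell}
\left(\frac{\ell(z,z')}{u}\right)_+^2\le16e^{4|u|}\,(6\alpha+3\beta^2).
\end{equation}

\emph{Step 2: the conditional entropy.} Because $\int\log g\,dp\le0$ and $\int g\,dp=1$,
\[
\int g\log g\,dp\le\int(g-1)\log g\,dp=\frac12\iint\big(g(z)-g(z')\big)\,\ell(z,z')\,p(dz)\,p(dz').
\]
By the mean value theorem and \eqref{eq:compare}, the last integrand is at most
\[
\max\{g(z),g(z')\}\,\ell(z,z')^2\le e^{|u|}g(z)g(z')\,\ell(z,z')^2 .
\]
The function $\ell$ is antisymmetric, so
\[
\int g\log g\,dp\le e^{|u|}u^2\iint\left(\frac{\ell(z,z')}{u}\right)_+^2q(dz)\,q(dz').
\]
The left-hand side equals $\E_\Q[\log(G_i/G_{i-1})\mid\mathcal F_{i-1}]$. Also $\iint\beta^2\,dq\,dq=2\int\|\Phi-\Phi_{i-1}\|_\HS^2\,dq$. Using \eqref{eq:ell} and taking the expectation over $Z_1,\dots,Z_{i-1}$ under $\Q$, we arrive at
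\begin{equation}\label{eq:onestep}
\E_\Q\log\frac{G_i}{G_{i-1}}\le96\,e^{5|u|}u^2\Big(\E_\Q\Tr(Z_i\Phi_i)+\E_\Q\|\Phi_i-\Phi_{i-1}\|_\HS^2\Big).
\end{equation}

\emph{Step 3: summation.} Since $Z_i$ is $\mathcal F_i$-measurable and $A\succeq0$,
\[
\sum_{i=1}^n\E_\Q\Tr(Z_i\Phi_i)=\E_\Q\Tr\big((X-A)\Pi\big)\le\E_\Q\Tr(X\Pi)\le b\,\E_\Q N_I(X).
\]
By the orthogonality of martingale increments,
\[
\sum_{i=1}^n\E_\Q\|\Phi_i-\Phi_{i-1}\|_\HS^2\le\E_\Q\|\Pi\|_\HS^2=\E_\Q N_I(X).
\]
Together with \eqref{eq:chain} and \eqref{eq:onestep}, these give
\[
\Ent(e^{uT})\le96\,e^{5|u|}(b+1)\,u^2\,\E\big[N_I(X)e^{uT}\big].
\]
Finally, $b\ge4$ and $|u|\le1/200$, so $96\,e^{5|u|}(b+1)\le120\,e^{1/40}\,b\le125\,b$.
\end{proof}

\subsection{Proofs for the concentration inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By rescaling, we may assume that $R=1$.

\emph{Model (I) in finite dimension.} Let $L=(b-a)/2\ge4$ and $u=L/(125\,b)\le1/250$, so that $h=uL$. For $t\in[0,1]$ consider the window
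\[
I_t=[a+tL,\ a+(1+t)L]\subset[a,b],
\]
and write $T_t=T_{I_t}(X)$ and $N_t=N_{I_t}(X)$. Note that
\begin{equation}\label{eq:sandwich}
T_0\le L\,N(a)\qquad\text{and}\qquad T_1\ge L\,N(b).
\end{equation}
The map $t\mapsto T_t$ is bounded and Lipschitz, uniformly in the outcome. Its derivative is $-LN_t$ whenever no eigenvalue of $X$ is an endpoint of $I_t$. The laws of the eigenvalues have at most countably many atoms, so for all but countably many $t$ this is the case almost surely.

Let $V_t=e^{tuT_t}$ and $\Lambda(t)=t^{-1}\log\E V_t$. Then $\Lambda$ is locally Lipschitz on $(0,1]$, and $\Lambda(t)\to u\,\E T_0$ as $t\downarrow0$. For all but countably many $t$, differentiation under the expectation gives
\[
t^2\Lambda'(t)\,\E V_t=\Ent(V_t)-t^2uL\,\E[N_tV_t].
\]
By Theorem~\ref{thm:entropy}, applied to the window $I_t$ and the parameter $tu$,
\[
\Ent(V_t)\le125\,b\,t^2u^2\,\E[N_tV_t]=t^2uL\,\E[N_tV_t].
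\]
Hence $\Lambda$ is non-increasing, and $\log\E e^{uT_1}\le u\,\E T_0$. With \eqref{eq:sandwich} this is the first inequality.

For the second, we move the window in the opposite direction. Let $\tilde V_t=e^{-tuT_{1-t}}$ and $\tilde\Lambda(t)=t^{-1}\log\E\tilde V_t$. As before,
\[
t^2\tilde\Lambda'(t)\,\E\tilde V_t=\Ent(\tilde V_t)-t^2uL\,\E[N_{1-t}\tilde V_t]\le0,
\]
now by Theorem~\ref{thm:entropy} with the parameter $-tu$. Thus $\log\E e^{-uT_0}\le-u\,\E T_1$, and \eqref{eq:sandwich} applies again.

\emph{Model (P) in finite dimension, with $0<\mu(\mathbb X)<\infty$.} Let $x_1,x_2,\dots$ be independent with law $\mu/\mu(\mathbb X)$. For $n\ge\mu(\mathbb X)$, keep each of $Z(x_1),\dots,Z(x_n)$ independently with probability $\mu(\mathbb X)/n$, and add the retained terms to $A$. This is an instance of model (I). The number of retained terms is binomial and converges in total variation to a Poisson variable of mean $\mu(\mathbb X)$. So the law of the sum converges to that of $X$ in total variation. As $N(t)\le\dim H$, both inequalities pass to the limit.

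\emph{The general case.} Suppose that both inequalities hold for random operators $X_m$, and that almost surely $\lambda_k(X_m)\uparrow\lambda_k(X)$ for every $k$. Then the counting functions of $X_m$ increase pointwise to that of $X$. By monotone and dominated convergence, both inequalities hold for $X$. We use this remark twice. First we restrict $\eta$ to sets of finite measure that increase to $\mathbb X$, which settles model (P) in finite dimension. Then we take $X_m=P_mXP_m$, where the $P_m$ are finite rank orthogonal projections increasing to the identity. This compression preserves both models, since it does not increase traces. The eigenvalues increase by the Courant--Fischer theorem, and they converge because $X$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eig}]
Take $a=\gamma_k$ and $b\in(\gamma_k+8R,\gamma_k+r)$. If $\lambda_{k+j}\ge\gamma_k+r$, then $N(b)\ge k+j$. By Markov's inequality, Theorem~\ref{thm:count} and \eqref{eq:quantile}, this has probability at most
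\[
e^{-h(k+j)}e^{h\E N(\gamma_k)}\le e^{-h(j+1/2)} .
\]
Letting $b\uparrow\gamma_k+r$ gives the first bound.

Next take $a=\gamma_k-r$ and $b\in(a+8R,\gamma_k)$. If $\lambda_{k-j}\le a$, then $N(a)\le k-j-1$. This has probability at most
\[
e^{h(k-j-1)}e^{-h\E N(b)}\le e^{-h(j+1/2)} ,
\]
and we let $b\uparrow\gamma_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Put $m=\sqrt{\gamma_k}$ and $\Delta=s_k-m$. If $r^2\le8R$, the right-hand side of \eqref{eq:sgamma} exceeds $1$, so let $r^2>8R$. The event $\Delta\ge r$ says that $\lambda_k\ge\gamma_k+\rho$ with $\rho=r(2m+r)$. Here $\rho\ge r^2$ and $\rho^2/(\gamma_k+\rho)\ge r^2$. The event $\Delta\le-r$ is empty unless $r\le m$. In that case it says that $\lambda_k\le\gamma_k-\rho$ with $\rho=r(2m-r)$, and then $r^2\le\rho\le\gamma_k$ and $\rho^2/\gamma_k\ge r^2$. Corollary~\ref{cor:eig} with $j=0$ now gives \eqref{eq:sgamma}.

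Integrating \eqref{eq:sgamma}, we find $\E\Delta^2\le2000\,R$ and $\E\Delta^4\le4\cdot10^6R^2$. If $r^2\ge8000\,R$, then $|\E s_k-m|\le r/2$, and \eqref{eq:smean} follows from \eqref{eq:sgamma} applied with $r/2$. For smaller $r$, the right-hand side of \eqref{eq:smean} is at least $2e^{-2/3}>1$.

Lastly, $\lambda_k-\gamma_k=2m\Delta+\Delta^2$, so
\[
\Var\lambda_k\le8\gamma_k\,\E\Delta^2+2\,\E\Delta^4 .
\]
Since $\gamma_k\le2\,\E\lambda_k+2\,\E\Delta^2$, this is at most $CR(\E\lambda_k+R)$.
\end{proof}

\subsection{Proof for unbounded summands}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
We use a standard truncation. Let $\tau_i=\Tr Z_i$ and $M=\E\max_i\tau_i$. We may assume that $M>0$, and we put $R=2M$. Write $X=X'+X''$, where
\[
X'=A+\sum_{i=1}^nZ_i\ind\{\tau_i\le R\},\qquad X''=\sum_{i=1}^nZ_i\ind\{\tau_i>R\}.
\]
By Markov's inequality, $\P(\max_j\tau_j\le R)\ge1/2$. The events $\{\tau_i>R,\ \tau_j\le R\text{ for all }j\ne i\}$ are disjoint, so by independence
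\[
M\ge\sum_{i=1}^n\E\big[\tau_i\ind\{\tau_i>R\}\big]\prod_{j\ne i}\P(\tau_j\le R)\ge\tfrac12\,\E\Tr X''.
\]
Weyl's inequality gives $0\le\lambda_k(X)-\lambda_k(X')\le\Tr X''$. Therefore
\[
\E\big(s_k(X)-s_k(X')\big)^2\le\E\big(\lambda_k(X)-\lambda_k(X')\big)\le2M .
\]
The operator $X'$ follows model (I), so $\Var s_k(X')\le2000\,R=4000\,M$ by Corollary~\ref{cor:sing}. We conclude that
\[
\Var s_k(X)\le\big(\sqrt{4000}+\sqrt2\big)^2M\le4200\,M .\qedhere
\]
\end{proof}

\subsection{Proof for the strong laws of large numbers}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
Only the indices $k\le n$ matter. Let $\gamma_{k,n}$ be the quantiles of $X_n$. By \eqref{eq:sgamma} and a union bound,
\[
\P\Big(\max_{k\le n}\big|s_k(X_n)-\sqrt{\gamma_{k,n}}\big|\ge\sqrt{3000\,R\log n}\Big)\le2n^{-2}.
\]
The triangle inequality in $L^2$ and Corollary~\ref{cor:sing} give
\[
\big|\sqrt{\E\lambda_k(X_n)}-\sqrt{\gamma_{k,n}}\big|\le\sqrt{2000\,R}.
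\]
By the Borel--Cantelli lemma, almost surely
\[
\max_{k\le n}\big|\sqrt{\lambda_k(X_n)}-\sqrt{\E\lambda_k(X_n)}\big|=O\big(\sqrt{R\log n}\big).
\]
For the indices under consideration, divide by $\sqrt{\E\lambda_k(X_n)}\ge\sqrt{\omega_n\log n}$. This shows that $\sqrt{\lambda_k(X_n)/\E\lambda_k(X_n)}\to1$ uniformly over these indices, which is the claim.
\end{proof}

\end{document}
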